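\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\dist}{dist}

\title{Distance VC-dimension and Erd\H{o}s-P\'osa property: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a graph. Its \emph{distance VC-dimension} is the largest size of a set which, in some induced subgraph of $G$, is shattered by the balls of that subgraph. Bousquet and Thomass\'e proved that if this parameter is at most $d$ and $G$ has at most $\nu$ pairwise disjoint balls of radius $\ell$, then $G$ can be covered by $f(\nu,d)$ balls of radius $\ell$, where $f$ does not depend on $\ell$.

We give a short proof of their theorem, whose only external ingredient is the $\varepsilon$-net theorem. The proof applies to any set of balls of the same radius. It also gives $f(\nu,d)=O\big(d^2(4\nu)^{3d+3}\log (4\nu)\big)$, which is polynomial in $\nu$ for fixed $d$, as Bousquet and Thomass\'e asked.
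\end{abstract}

\maketitle

\section{Introduction}

\paragraph{Packing and covering balls}
Let $G$ be a graph and $\ell$ be a non-negative integer. We write $\nu_\ell$ for the largest number of pairwise disjoint balls of radius $\ell$ in $G$, and $\tau_\ell$ for the smallest number of vertices meeting all the balls of radius $\ell$. Equivalently, $\tau_\ell$ is the smallest number of balls of radius $\ell$ needed to cover $G$. We always have $\nu_\ell\leq\tau_\ell$, but no function of $\nu_\ell$ bounds $\tau_\ell$ in general. When such a function exists for a class of graphs, the balls are said to have the \emph{Erd\H{o}s-P\'osa property}, and the function is a \emph{gap function}. We are interested in gap functions which do not depend on $\ell$.

Chepoi, Estellon and Vax\`es~\cite{CEV} bounded $\tau_\ell$ by an absolute constant for planar graphs with $\nu_\ell=1$. Bousquet et al.~\cite{BCE} later obtained a linear gap function for every proper minor-closed class, even for balls of different radii.

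\paragraph{Distance VC-dimension}
A set $A$ of vertices of a hypergraph is \emph{shattered} if each subset of $A$ is the intersection of $A$ with some hyperedge, and the \emph{VC-dimension} is the largest size of a shattered set. Following Bousquet and Thomass\'e~\cite{BT}, the \emph{distance VC-dimension} of $G$ is the largest VC-dimension of the hypergraph of all balls of $H$, where $H$ ranges over the induced subgraphs of $G$ and distances are measured in $H$. They showed that it is bounded for graphs excluding a fixed minor and for graphs of bounded rankwidth.

\paragraph{Erd\H{o}s-P\'osa property}
The main result of~\cite{BT} (Theorem~11 there) states that $\tau_\ell\leq f(\nu_\ell,d)$ for every graph of distance VC-dimension $d$. Its proof uses the $(p,q)$-theorem of Matou\v{s}ek~\cite{Mat04} and Ramsey's theorem to reach a large configuration of centers joined by shortest paths. If all these paths have the same length, a shattered set is found by deleting their midvertices. Most of the work goes into the remaining case, where the edges between different paths are analyzed and the paths are rerouted along them. Bousquet and Thomass\'e asked for a polynomial gap function. They derived one from a theorem of Ding, Seymour and Winkler~\cite{DSW} under the stronger hypothesis of bounded distance $2$VC-dimension.

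In Section~\ref{sec:EP} we reprove their theorem, with a polynomial gap function. The new ingredient is Lemma~\ref{lem:key}. It says that if the (at most three) middle vertices of each path are far from the other centers, then the subgraph induced by any bipartite selection of paths has no unwanted short connection between the two sides. This holds whatever the lengths of the paths, and for any choice of shortest paths. The proof looks at a single vertex of a supposed short connection, so no classification of edges and no rerouting is needed.

The other ideas come from earlier work. Using the middle of a shortest path to keep the other centers away from this path goes back to~\cite{CEV}. Shattering a set inside a union of shortest paths is the method of~\cite[Theorems~15 and~17]{BT}, and Lemma~\ref{lem:key} can be seen as removing the assumption of equal lengths from the latter. Keeping middle vertices out of the other balls by a random choice appears in~\cite[Lemma~13 and Theorem~17]{BT}. Applying such a choice to a fractional packing, and concluding with the $\varepsilon$-net theorem, is the strategy used in~\cite{BCE} for graphs excluding a minor.

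\section{Preliminaries}

Graphs and hypergraphs are finite, and logarithms are in base $2$. We denote by $\dist_H(u,v)$ the distance between $u$ and $v$ in a graph $H$, and by $B_H(v,r)$ the \emph{ball} of vertices at distance at most $r$ from $v$. The subscript is omitted when the graph is $G$. For a set $X$ of vertices, $\dist(v,X)$ is the minimum of $\dist(v,x)$ over $x\in X$.

Let $\mathcal F$ be a hypergraph, identified with its set of hyperedges. The \emph{packing number} $\nu(\mathcal F)$ is the largest number of pairwise disjoint hyperedges, and the \emph{transversality} $\tau(\mathcal F)$ is the smallest number of vertices meeting all of them. A \emph{fractional packing} assigns non-negative weights to the hyperedges so that those containing any given vertex have total weight at most $1$. The largest total weight of a fractional packing is denoted by $\nu^*(\mathcal F)$.

\section{Erd\H{o}s-P\'osa property}\label{sec:EP}

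We prove the following statement. The theorem of Bousquet and Thomass\'e is the case where $\mathcal F$ consists of all the balls of radius $\ell$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that the following holds for all integers $d\geq 1$ and $\ell\geq 0$. If $G$ has distance VC-dimension at most $d$ and $\mathcal F$ is a non-empty set of balls of radius $\ell$ in $G$ with packing number $\nu$, then
\[ \tau(\mathcal F)\leq c\cdot d^2\cdot(4\nu)^{3d+3}\cdot\log(4\nu). \]
\end{theorem}

We use the $\varepsilon$-net theorem in its usual combination with linear programming duality (see~\cite[Chapter~10]{Mat02}).

\begin{theorem}[Haussler, Welzl~\cite{HW}; Koml\'os, Pach, Woeginger~\cite{KPW}]\label{thm:net}
There is an absolute constant $C$ such that every non-empty family $\mathcal F$ of non-empty sets with VC-dimension at most $d$, where $d\geq 1$, satisfies
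\[ \tau(\mathcal F)\leq C\cdot d\cdot\nu^*(\mathcal F)\cdot\log\big(2\nu^*(\mathcal F)\big). \]
\end{theorem}

This theorem, which is also an ingredient of Matou\v{s}ek's $(p,q)$-theorem, gives no bound in terms of $\nu$. Our task is to bound $\nu^*$ by a function of $\nu$ and $d$. From now on, $G$ and $\ell$ are fixed.

\subsection{Clean sets and large distance VC-dimension}

Two vertices $a,b$, possibly equal, are \emph{close} if $\dist(a,b)\leq 2\ell$, that is, if $B(a,\ell)$ and $B(b,\ell)$ intersect. For every close pair, fix an arbitrary shortest path $P_{ab}=P_{ba}$ between $a$ and $b$. Its \emph{middle} is the set
\[ M_{ab}=\{v\in V(P_{ab}) : |\dist(a,v)-\dist(b,v)|\leq 2\}. \]
The difference $\dist(b,v)-\dist(a,v)$ drops by $2$ at each step from $a$ to $b$ along $P_{ab}$, so $|M_{ab}|\leq 3$. Note that $M_{aa}=\{a\}$.

A set $X$ of vertices is \emph{clean} if for all close $a,b\in X$, possibly equal, every vertex of $X\setminus\{a,b\}$ is at distance more than $\ell$ from $M_{ab}$. Subsets of clean sets are clean.

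\begin{lemma}\label{lem:key}
Let $\Gamma$ be a bipartite graph with sides $A,W\subseteq V(G)$ such that $X=A\cup W$ is clean and every edge of $\Gamma$ is a close pair. Let $H$ be the subgraph of $G$ induced by $X$ and the vertices of the paths $P_{ab}$ with $ab\in E(\Gamma)$. Then for all $x\in A$ and $y\in W$, we have $\dist_H(x,y)\leq 2\ell$ if and only if $xy\in E(\Gamma)$.
\end{lemma}

\begin{proof}
If $xy\in E(\Gamma)$, then $H$ contains $P_{xy}$. Assume now for a contradiction that $xy\notin E(\Gamma)$ and that $H$ contains a path $Q$ of length at most $2\ell$ from $x$ to $y$. All the distances below are taken in $G$.

Let $X_1$ consist of $x$ and its neighbors in $\Gamma$, and let $X_2=X\setminus X_1$. Since $\Gamma$ is bipartite and $xy\notin E(\Gamma)$, the vertex $y$ and all its neighbors in $\Gamma$ are in $X_2$. Hence
\begin{equation}\label{eq:cut}
\text{no edge of $\Gamma$ between $X_1$ and $X_2$ is incident with $x$ or $y$.}
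\end{equation}

The integer $\dist(v,X_1)-\dist(v,X_2)$ is negative for $v=x$, positive for $v=y$, and changes by at most $2$ along each edge of $Q$. So it belongs to $\{-1,0,1\}$ at some vertex $u$ of $Q$. For $i=1,2$, let $t_i$ be a vertex of $X_i$ nearest to $u$. The distances from $u$ to $t_1$ and $t_2$ differ by at most $1$, the smaller one is $\dist(u,X)$, and their sum is at most $\dist(u,x)+\dist(u,y)\leq 2\ell$. Therefore
\begin{equation}\label{eq:near}
\dist(u,t_i)\leq \ell \quad\text{and}\quad \dist(u,t_i)\leq \dist(u,X)+1 \qquad\text{for } i=1,2.
\end{equation}
As $u$ is a vertex of $H$, it lies on a path $P_{ab}$ with $ab\in E(\Gamma)$ or $a=b\in X$.

\medskip\noindent\emph{Case 1: $u\in M_{ab}$.}
Since $X$ is clean, $X\cap B(u,\ell)\subseteq\{a,b\}$. By~\eqref{eq:near} we get $\{a,b\}=\{t_1,t_2\}$, so $ab$ is an edge of $\Gamma$ between $X_1$ and $X_2$. But $u$ lies on $Q$, so $B(u,\ell)$ also contains $x$ or $y$. Thus $x$ or $y$ belongs to $\{a,b\}$, contradicting~\eqref{eq:cut}.

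\medskip\noindent\emph{Case 2: $u\notin M_{ab}$.}
By symmetry, assume that $\dist(b,u)\geq\dist(a,u)+3$. Choose $t\in\{t_1,t_2\}$ distinct from $a$. By~\eqref{eq:near} we have $\dist(t,u)\leq\dist(a,u)+1$, so $t$ is also distinct from $b$. Walking along $P_{ab}$ from $u$ towards $b$, we reach a vertex $m$ with $\dist(b,m)-\dist(a,m)\in\{1,2\}$. Then $m\in M_{ab}$, and $\dist(a,m)\leq\ell-1$ because $P_{ab}$ has length at most $2\ell$. Hence
\[ \dist(t,m)\leq\dist(t,u)+\dist(u,m)\leq\dist(a,u)+1+\dist(u,m)=\dist(a,m)+1\leq\ell, \]
contradicting the fact that $X$ is clean.
\end{proof}

\begin{corollary}\label{cor:shatter}
Let $A,W$ be disjoint sets with $|W|=2^{|A|}$ such that $A\cup W$ is clean and every vertex of $A$ is close to every vertex of $W$. Then $G$ has distance VC-dimension at least $|A|$.
\end{corollary}

\begin{proof}
Write $W=\{w_S : S\subseteq A\}$, and let $\Gamma$ join each $w_S$ to the vertices of $S$. In the induced subgraph $H$ given by Lemma~\ref{lem:key}, we have $B_H(w_S,2\ell)\cap A=S$ for every $S\subseteq A$.
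\end{proof}

\subsection{Extracting a clean set of centers}

It remains to find such sets $A$ and $W$ when $\nu^*$ is much larger than $\nu$. Let $\mathcal F$ be a non-empty set of balls of radius $\ell$, and write $\nu=\nu(\mathcal F)$ and $\nu^*=\nu^*(\mathcal F)$. Choose one center for each ball of $\mathcal F$, and let $Z$ be the set of these centers.

\begin{lemma}\label{lem:sample}
Let $n$ be a positive integer. If $\nu^*\geq 3n^3$, then $Z$ has a clean subset of size $n$.
\end{lemma}

\begin{proof}
Dividing an optimal fractional packing by $\nu^*$ gives a probability distribution on $Z$ under which any fixed vertex is within distance $\ell$ of the random center with probability at most $1/\nu^*$. Draw $z_1,\ldots,z_n$ independently from this distribution. Call a triple of indices $(i,j,h)$ with $h\notin\{i,j\}$ \emph{bad} if $z_i,z_j$ are close and $\dist(z_h,M_{z_iz_j})\leq\ell$. Since $z_h$ is independent of $(z_i,z_j)$ and a middle has at most three vertices, each triple is bad with probability at most $3/\nu^*\leq 1/n^3$. There are fewer than $n^3$ triples, so some outcome has no bad triple. In this outcome the $z_i$ are distinct (consider the triples with $i=j$), and they form a clean set.
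\end{proof}

The last lemma is the standard greedy argument of Ramsey theory.

\begin{lemma}\label{lem:greedy}
Let $k$ be a positive integer. Every set $Y_0\subseteq Z$ of size $(4\nu)^k$ contains disjoint sets $A,W$ with $|A|=k$ and $|W|=2^k$ such that every vertex of $A$ is close to every vertex of $W$.
\end{lemma}

\begin{proof}
Consider any $Y\subseteq Z$ with $|Y|\geq 2\nu$. A maximal subset of $Y$ with no two distinct close vertices has size at most $\nu$, and every vertex of $Y$ is close to one of its elements. So some vertex of $Y$ is close to at least $|Y|/\nu-1\geq |Y|/(2\nu)$ other vertices of $Y$.

Apply this $k$ times, starting from $Y_0$. For $i=1,\ldots,k$, we obtain a vertex $a_i\in Y_{i-1}$ and a set $Y_i\subseteq Y_{i-1}\setminus\{a_i\}$ of at least $2^k(2\nu)^{k-i}$ vertices, all close to $a_i$. Take $A=\{a_1,\ldots,a_k\}$, and let $W$ consist of $2^k$ vertices of $Y_k$.
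\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=(4\nu)^{d+1}$, and suppose that $\nu^*\geq 3n^3$. Lemma~\ref{lem:sample} gives a clean subset of $Z$ of size $n$. Inside it, Lemma~\ref{lem:greedy} gives sets $A,W$ with $|A|=d+1$ to which Corollary~\ref{cor:shatter} applies. So $G$ has distance VC-dimension at least $d+1$, a contradiction. Therefore
\[ \nu^*<3\,(4\nu)^{3d+3}, \]
and in particular $\log(2\nu^*)\leq 8d\log(4\nu)$. As $\mathcal F$ consists of balls of $G$, it has VC-dimension at most $d$, and Theorem~\ref{thm:net} yields the result with $c=24C$.
\end{proof}

\section{Concluding remarks}

For $\nu=1$, Theorem~\ref{thm:main} gives $\tau\leq 2^{O(d)}$. A standard split graph shows that an exponential dependence on $d$ cannot be avoided. Its vertices are the elements and the $2$-element subsets of $\{1,\ldots,n\}$. The subsets form a clique, and each of them is also adjacent to its two elements. This graph has diameter at most $2$, so $\nu_1=1$. A ball of radius $1$ contains at most two elements, so $\tau_1\geq n/2$. Finally, there are at most $n^2$ vertices, so every induced subgraph has at most $n^4$ distinct balls, and the distance VC-dimension is at most $4\log n$.

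This example does not decide how the gap function should grow with $\nu$, and we do not expect the exponent $3d+3$ to be optimal.

\begin{question}
Can the gap function in Theorem~\ref{thm:main} be taken of the form $g(d)\cdot\nu^{O(1)}$, with an exponent independent of $d$?
\end{question}

The proof relies on the balls having a common radius: Corollary~\ref{cor:shatter} uses the single threshold $2\ell$ for all the vertices of $A$. In view of the result of~\cite{BCE} for minor-closed classes, it is natural to ask whether this restriction is needed.

\begin{question}
Do sets of balls of arbitrary radii have the Erd\H{o}s-P\'osa property in graphs of bounded distance VC-dimension?
\end{question}

\begin{thebibliography}{9}

\bibitem{BCE}
N.~Bousquet, W.~Cames van Batenburg, L.~Esperet, G.~Joret, W.~Lochet, C.~Muller and F.~Pirot.
Packing and covering balls in graphs excluding a minor.
\emph{Combinatorica}, 41:299--318, 2021.

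\bibitem{BT}
N.~Bousquet and S.~Thomass\'e.
VC-dimension and Erd\H{o}s-P\'osa property.
\emph{Discrete Mathematics}, 338:2302--2317, 2015.
Statement numbers refer to arXiv:1412.1793.

\bibitem{CEV}
V.~Chepoi, B.~Estellon and Y.~Vax\`es.
Covering planar graphs with a fixed number of balls.
\emph{Discrete \& Computational Geometry}, 37:237--244, 2007.

\bibitem{DSW}
G.~Ding, P.~Seymour and P.~Winkler.
Bounding the vertex cover number of a hypergraph.
\emph{Combinatorica}, 14:23--34, 1994.

\bibitem{HW}
D.~Haussler and E.~Welzl.
$\varepsilon$-nets and simplex range queries.
\emph{Discrete \& Computational Geometry}, 2:127--151, 1987.

\bibitem{KPW}
J.~Koml\'os, J.~Pach and G.~Woeginger.
Almost tight bounds for $\varepsilon$-nets.
\emph{Discrete \& Computational Geometry}, 7:163--173, 1992.

\bibitem{Mat02}
J.~Matou\v{s}ek.
\emph{Lectures on Discrete Geometry}.
Graduate Texts in Mathematics 212, Springer, 2002.

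\bibitem{Mat04}
J.~Matou\v{s}ek.
Bounded VC-dimension implies a fractional Helly theorem.
\emph{Discrete \& Computational Geometry}, 31:251--255, 2004.

\end{thebibliography}

\end{document}
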